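# Consensus in the Heard-Of model: global equalizers and coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balasubramanian and Walukiewicz characterized, under two syntactic restrictions, the algorithms that solve consensus in a fragment of the Heard-Of model. They conjectured that a characterization also exists for a randomized extension covering Ben-Or's algorithm. We prove this conjecture and strengthen the deterministic theorem. We characterize agreement with neither restriction, which also corrects one case of the earlier theorem. We characterize consensus whenever at most one of the restrictions is violated. When both are violated, no characterization independent of the value domain exists: for every $k\ge2$ some algorithm is correct for $k$ values but not for $k+1$. Binary consensus is nevertheless decidable for all algorithms of the fragment.

## 1 Introduction

A round-based consensus algorithm is a few lines of code repeated forever. Its correctness depends on how the thresholds in the code compare with the guarantees of the communication medium, and one would like to read the answer off the text.

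Balasubramanian and Walukiewicz [BW] did this for a fragment of the Heard-Of model [CS]. Their main theorem asks for some inequalities between constants, and for a *unifier* phase followed by a *decider* phase. It assumes normalized thresholds and a proviso with two items:

1. The global communication predicate has no equalizer, that is, no round in which all processes must hear the same messages.
2. The round after the input update has no instruction for multisets with several values.

They remark that the first item can be lifted, and they justify the second using the first. They conclude by conjecturing a characterization for randomized algorithms.

We prove the following results.

- **Agreement** has a syntactic characterization with no proviso and no normalization (Theorem 1). It shows that the inequalities of [BW] are not always necessary, even under the hypotheses made there (Section 6).
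- **Termination** has a syntactic characterization for all algorithms that we call regular (Theorem 2). Together with Theorem 1, this covers every algorithm satisfying at least one item of the proviso. Infinitely many sporadic predicates are allowed. Two new termination patterns appear; in one of them the decider may precede the unifier.
- **Regularity cannot be dropped** from a characterization that ignores the value domain. Without it, there is no $k$-value principle for any $k$, and processes can converge to consensus gradually. Binary consensus remains decidable (Theorem 3).
- **Timestamps and coordinators** are handled by the same arguments (Theorem 4).
- **Randomized algorithms** have a syntactic characterization that covers Ben-Or's algorithm (Theorem 5).

One deterministic case stays open: deciding termination of irregular algorithms over three or more values.

### Related work

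The closest work is [BW]. From it we take the language, the notions of solo-safe and preserving rounds, border threshold, unifier and decider, and the method of steering an execution through tuples with prescribed frequencies.

Marić, Sprenger and Basin [MSB] prove a zero-one principle and cutoff bounds for a related language. Their language lets the updates of the input and of the decision fork, and our randomized language uses a simple form of this idea.

Randomized consensus goes back to Ben-Or [B]. Bertrand et al. [BKLW] verify such algorithms with threshold automata. For more expressive round-based or synchronized models, parameterized verification is undecidable [BGR, EJ]. These works give verification methods, whereas we describe all correct algorithms in a class.

### Organization of the paper

Section 2 recalls the model. Sections 3–5 state the characterizations, and Section 6 gives examples. Sections 7–9 contain the proofs.

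## 2 Heard-Of model and the consensus problem

### Syntax

Values come from a linearly ordered set $D$ with at least two elements, and $?\notin D$ means undefined. A *phase* of $r$ rounds is repeated forever by $n$ processes.

In round $i$ each process sends $x_{i-1}$, where $x_0=\mathit{inp}$. It receives a sub-multiset of the $n$ messages and removes the $?$'s, obtaining $H$. It then executes the first applicable line of the form

> **if** cond$(H)$ **then** $x_i:=\mathrm{op}(H)$.

A condition is a conjunction of tests: uni (exactly one value), mult (several values), and $|H|>cn$ with rational $c\in[0,1)$. The operation is min or smor (smallest most frequent value). If $H$ is empty or no line applies, then $x_i={?}$.

One round $\mathit{ir}<r$ also copies $x_{\mathit{ir}}$ to $\mathit{inp}$, unless it is $?$. At the end of the phase, $x_r$ is written to $\mathit{dec}$ if $\mathit{dec}$ is still undefined.

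The *mass* of a collection of messages or processes is its size divided by $n$. Round $i$ is described by numbers $u_i,m_i\in[0,1]$ and a step function $\mathrm{op}_i$, whose steps are intervals open on the left:

- A single-valued $H$ of mass $s$ gives its value if $s>u_i$, and $?$ otherwise.
- A multi-valued $H$ of mass $s$ is processed by $\mathrm{op}_i(s)\in\{?,\min,\mathrm{smor}\}$, and $\mathrm{op}_i(s)={?}$ iff $s\le m_i$.

So $m_i=1$ means that the round has no instruction for multi-valued multisets, and similarly for $u_i=1$.

### Semantics

A *phase predicate* $\psi$ gives each round a rational threshold $t_i(\psi)\in[0,1)\cup\{-1\}$ and may declare the round an *equalizer*. A received multiset is *admissible* if its mass, counting $?$'s, exceeds $t_i(\psi)$. In an equalizer all processes receive the same multiset. We write these constraints as $\varphi_t$ and $\varphi_=$.

A communication predicate consists of a *global* predicate $\bar\psi$ and an infinite sequence $\psi^1,\psi^2,\dots$ of *sporadic* predicates. The latter come from a finite set, and each implies $\bar\psi$. The phases of an execution follow the pattern
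$$\bar\psi^*\,\psi^1\,\bar\psi^*\,\psi^2\cdots.$$
The predicates of [BW] are those whose sequence is eventually $\bar\psi$. Periodic sequences express "infinitely often".

We abbreviate $t_i=t_i(\bar\psi)$, and write $u',m',t'$ for $u_i,m_i,t_i$ at $i=\mathit{ir}+1$. The tuple of values of $x_i$ is $f_i$. An element of $D\cup\{?\}$ is *fireable* from a tuple if some admissible multiset produces it. The next tuple is an arbitrary tuple of fireable elements, except that it must be constant in an equalizer.

An algorithm has *agreement* if no two processes ever decide differently. It *terminates* if in every execution all processes decide. It *solves consensus* if both properties hold for all $n$ and all initial tuples.

## 3 A characterization for the core language

Call an algorithm *proper* if $m_1<1$ and all $u_i<1$. Other algorithms do not terminate. If $u_i=1$, a constant input never leads to a decision. If $m_1=1$, a non-constant input is left unchanged when everybody hears everything.

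**Definition 1.** With respect to $\psi$, round $i$:

- is *solo-safe* if $t_i(\psi)\ge u_i$;
- has a *gap* if $t_i(\psi)<m_i$;
- is *preserving* if it has a gap or is not solo-safe;
- *uses min* if $\mathrm{op}_i(s)=\min$ for some $s>t_i(\psi)$;
- is *leaky* if it has a gap, or if it is not solo-safe and either uses min or has $t_i(\psi)<2/3$.

When no predicate is mentioned, we mean $\bar\psi$.

**Definition 2.** A predicate $\psi$ *seals* round $j$ if some round $e\le j$ is an equalizer and rounds $e+1,\dots,j$ are solo-safe. It *splits* round $j$ if the following three conditions hold:

- none of the rounds $1,\dots,j$ is an equalizer;
- every round $i\le j$ with $m_i=1$ has $u_i<1/2$ and $u_i+t_i(\psi)<1$;
- the first such round, if any, has $t_i(\psi)<1/2$ or comes after a leaky round.

The algorithm is *regular* if $m'=1$ or $\bar\psi$ does not split $\mathit{ir}$.

Sealing forces $f_j$ to be constant. Splitting will turn out to mean that $f_j$ can contain two different values.

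**Definition 3.** The *border* $\beta(\psi)$ is $1$ if round 1 uses min with respect to $\psi$. Otherwise
$$\beta(\psi)=\max\bigl(1-\max(u_1,t_1(\psi)),\ 1-\tfrac12\max(m_1,t_1(\psi))\bigr).$$
Put $\beta=\beta(\bar\psi)$. Call $\bar\psi$ *plain* if none of the rounds $2,\dots,\mathit{ir}$ is preserving. Put $\lambda=\max(u',t')$ if $\bar\psi$ is plain and round 1 is not leaky, and $\lambda=u'$ otherwise.

For a proper algorithm $\beta(\psi)>1/2$ and $\lambda<1$.

**Theorem 1.** *A proper algorithm has agreement iff $\bar\psi$ seals $\mathit{ir}$, or $\bar\psi$ seals $r$, or the algorithm is regular and $\lambda\ge\beta$.*

So an irregular algorithm with agreement has both $m'<1$ and a global equalizer. It violates both items of the proviso.

**Definition 4.** A predicate $\psi$ is:

- a *decider* if all rounds are solo-safe;
- a *merger* if some round $e\le\mathit{ir}$ is an equalizer, rounds $1,\dots,e$ have no gap, and rounds $2,\dots,\mathit{ir}$ are solo-safe;
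- a *unifier* if it is a merger and $t_1(\psi)\ge\min(u_1,\beta)$.

The next two definitions describe the new termination patterns.

**Definition 5.** The predicate $\bar\psi$ is a *trap* if:

- it has no equalizer up to round $\mathit{ir}$ and does not split $\mathit{ir}$;
- round 1 is neither solo-safe nor leaky, and all other rounds are solo-safe;
- $\tfrac32t_1+t'\ge2+u'$.

**Definition 6.** A predicate $\psi$ *tolerates* $\theta\in[1/2,1)$ if one of the following holds:

- round 1 has a gap, or one of the rounds $2,\dots,\mathit{ir}$ is not solo-safe;
- $t_1(\psi)<\min(u_1,\theta)$;
- $\psi$ is not a merger and $\theta<\beta(\psi)$.

Call $\psi^i$ *critical* if some $\psi^j$ with $j\ge i$ is a decider, or if all rounds after $\mathit{ir}$ are solo-safe with respect to $\bar\psi$.

**Theorem 2.** *A proper regular algorithm terminates iff the applicable condition below holds.*

- **F** *(if $\bar\psi$ seals $\mathit{ir}$): some $\psi^j$ is a decider, and no $\theta$ is tolerated by all critical predicates.*
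- **T′** *(if $\bar\psi$ is a trap): some $\psi^i$ is a unifier and some $\psi^j$ is a decider, in either order.*
- **T** *(in all other cases): there are $i\le j$ such that $\psi^i$ is a unifier and $\psi^j$ is a decider.*

In F it suffices to test $\theta=1/2$ and values just above the thresholds $t_1(\psi^i)$. So for an ultimately periodic sequence, all conditions can be checked in polynomial time. None of them depends on $D$.

**Theorem 3.**

1. *For every $k\ge1$ there is an irregular algorithm that solves consensus iff $|D|\le k+1$.*
2. *There is an irregular algorithm that solves consensus without any merger. On inputs with $K$ distinct values it needs $K$ phases in the worst case.*
3. *For $|D|=2$ and communication predicates of the form used in [BW], it is decidable whether an arbitrary algorithm solves consensus.*

## 4 A characterization for algorithms with timestamps and coordinators

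With timestamps, $\mathit{inp}$ carries the number of the phase of its last update, initially $0$. Round 1 uses the operation maxts, which returns the least of the values carrying the latest received timestamp. On equal timestamps this is min. We therefore read Definitions 1–4 with min in round 1, so $\beta=1$. Improper algorithms again do not terminate.

**Theorem 4.** *A proper algorithm with timestamps has agreement iff $\bar\psi$ seals $\mathit{ir}$, or $\bar\psi$ seals $r$, or $\bar\psi$ does not split $\mathit{ir}$ and*
$$\max(u_1,t_1)\ge1-u',\qquad \max(m_1,t_1)\ge1-u'.$$
*If it is regular, it terminates iff T holds.*

Coordinators need no separate theorem, since they can be expressed by global equalizers. In [BW], a leader-receive round lets one process compute an element $v$. The following leader-send round delivers $v$ to an arbitrary set of processes, and to all of them if $\varphi_{\mathrm{ls}}$ holds. We translate as follows.

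- A leader-receive round becomes an ordinary round that is an equalizer in every phase.
- A leader-send round becomes a round with $u=0$, $m=1$. Its predicate is $\varphi_0$ where $\varphi_{\mathrm{ls}}$ was required, and is trivial elsewhere.
- If a leader-send round has no leader-receive round before it, we first insert a round with $u=m=0$ and global predicate $\varphi_=\wedge\varphi_0$. This round selects an arbitrary message.

The translation preserves the phase transitions. If the original global predicate has neither $\varphi_=$ nor $\varphi_{\mathrm{ls}}$, the translated one does not seal $r$. The algorithm is then regular or violates agreement. So Theorems 1, 2 and 4 cover the algorithms of all four theorems of [BW].

## 5 A characterization for algorithms with coins

Let $D=\{a,b\}$ with $a<b$. We now allow $\mathit{ir}=r$, and give round $\mathit{ir}$ the following form:

> any number of lines **if** cond **then** $x_{\mathit{ir}}:=\mathit{inp}:=\mathrm{op}(H)$
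>
> any number of lines **if** cond **then** $\mathit{inp}:=\mathrm{op}(H)$
>
> **else** $\mathit{inp}:=$ coin

Coins are fair and independent. An adversary chooses the initial tuple, the predicate of each phase when that phase starts, and the multisets of each round. It knows all tosses of earlier rounds.

To solve consensus, an algorithm must satisfy agreement and validity (a decided value is an initial value) in all executions. It must also terminate with probability 1 against every adversary. As in [BW], we assume that $\bar\psi$ has no equalizer.

The data $u_{\mathit{ir}},m_{\mathit{ir}},\mathrm{op}_{\mathit{ir}}$ describe the first group of lines. The data $\hat u\le u_{\mathit{ir}}$, $\hat m\le m_{\mathit{ir}}$ and $\widehat{\mathrm{op}}$ describe the whole list. The *input chain* consists of rounds $1,\dots,\mathit{ir}$, where the last round is read with the whole list and $?$ stands for a toss. Applying our definitions to this chain gives *input mergers* and predicates that *split the input*.

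Write $u=u_{\mathit{ir}}$, $t=t_{\mathit{ir}}$ and $d=u+t-1$. Every predicate splits round $0$. There are two ways to obtain agreement.

**A** (everybody adopts a decided value). The requirement depends on which of three cases applies:

1. If $\bar\psi$ does not split $\mathit{ir}-1$: $\ d\ge\hat u$.
2. If it does, and no round before $\mathit{ir}$ has a gap: $\ m_{\mathit{ir}}=1$, $\ \widehat{\mathrm{op}}=\mathrm{smor}$ on $(t,1]$, and $\max(u,t)\ge1-t/2$.
3. If it does, and some round before $\mathit{ir}$ has a gap: $\ m_{\mathit{ir}}=1$, $\ \widehat{\mathrm{op}}=\mathrm{smor}$ on $(d,1]$, and $d\ge\max(\hat u,\min(1-t,1-u))$.

**M** (a large majority adopts it). We have $\mathit{ir}<r$, the algorithm is regular, the first round of the input chain has operation smor on $(t_1,1]$, and $\hat\lambda\ge1-t_1/2$. Here $\hat\lambda=u'$ if one of the rounds $1,\dots,\mathit{ir}$ is leaky, and $\hat\lambda=\max(u',t')$ otherwise.

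**Theorem 5.** *An algorithm with coins solves consensus iff all rounds of its input chain are solo-safe, A or M holds, and one of the following holds:*

- **R1** *Some $\psi^i$ is both a merger and a decider.*
- **R2** *There are $i<j$ such that $\psi^i$ is an input merger and $\psi^j$ is a decider.*
- **R3** *Infinitely many $\psi^i$ are deciders, and infinitely many do not split the input.*

## 6 Examples

### A correction

Consider the following algorithm, with $\mathit{ir}=1$.

> **send** $\mathit{inp}$
>
> **if** uni $\wedge\ |H|>\frac34n$ **then** $x_1:=\mathit{inp}:=\mathrm{smor}(H)$
>
> **if** mult $\wedge\ |H|>\frac23n$ **then** $x_1:=\mathit{inp}:=\mathrm{smor}(H)$
>
> **send** $x_1$
>
> **if** uni $\wedge\ |H|>\frac12n$ **then** $\mathit{dec}:=\mathrm{smor}(H)$

Take $\bar\psi=(\varphi_{2/3},\varphi_{2/3})$ and $\psi^1=(\varphi_=\wedge\varphi_{3/4},\varphi_{2/3})$. Round 1 is preserving, so Assumption 1 of [BW] holds, and so does the proviso. The inequality $m_1/2\ge1-u'$ required there fails. Yet $\lambda=\beta=2/3$, and the algorithm solves consensus.

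This can be seen directly. If some process gets $x_1={?}$, then one value was already held by more than $2n/3$ processes. If none does, a decision on $v$ requires more than $2n/3$ processes to have adopted $v$. In both cases no other value is ever fired again. Under $\psi^1$ everybody decides.

Thus the "only if" direction of Theorem 1 in the arXiv version of [BW] needs our condition on leaky rounds. The proof there chooses the tuple entering the first preserving round freely, which is not possible when this is round 1.

### A decider before a unifier

Take $r=3$, $\mathit{ir}=2$, $(u_1,u_2,u_3)=(0.95,0.5,0)$ and $(m_1,m_2,m_3)=(0.9,1,1)$, with smor in round 1. The predicate $\bar\psi=(\varphi_{0.9},\varphi_{0.5},\varphi_=\wedge\varphi_{0.9})$ is a trap and seals $r$.

Let $\psi^1$ raise the first threshold to $0.95$, let $\psi^2$ make round 1 an equalizer, and let all later predicates be $\bar\psi$. Condition T fails, but the algorithm solves consensus by T′.

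### Ben-Or's algorithm

Here is a parametrized version of the algorithm of [B], in which a process votes only after hearing a single value.

> **send** $\mathit{inp}$
>
> **if** uni $\wedge\ |H|>u_1n$ **then** $x_1:=\mathrm{smor}(H)$
>
> **send** $x_1$
>
> **if** uni $\wedge\ |H|>u_2n$ **then** $\mathit{dec}:=\mathit{inp}:=\mathrm{smor}(H)$
>
> **if** uni $\wedge\ |H|>\hat un$ **then** $\mathit{inp}:=\mathrm{smor}(H)$
>
> **else** $\mathit{inp}:=$ coin

Let $\hat u\le u_2$, and let all predicates be $(\varphi_{t_1},\varphi_{t_2})$. By Theorem 5, the algorithm solves consensus iff
$$t_1\ge\max(u_1,1/2),\qquad t_2\ge u_2,\qquad u_2+t_2\ge1+\hat u .$$
Ben-Or's constants are $\hat u=0$ and $u_1=u_2=t_1=t_2=1/2$.

## 7 Proofs for the core language

Throughout, the algorithm is proper. In constructions, $\varepsilon$ is a sufficiently small positive rational. The number $n$ is a sufficiently large multiple of the denominators of the finitely many masses used. In particular, omitting a mass $O(\varepsilon)$ of messages is always admissible.

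Fix values $a<b$. The tuple $\mathit{bias}(\theta)$ has mass $\theta$ of $b$'s, the rest being $a$'s. Put $\mathit{spread}=\mathit{bias}(1/2)$ and $\mathit{near}=\mathit{bias}(1-\varepsilon)$. Let $g_i=\mathit{near}$ if $\mathrm{op}_i(1)=\min$, and $g_i=\mathit{spread}$ otherwise.

A constant tuple can always be passed on unchanged. It can be turned into $?$'s exactly when the round is not solo-safe.

### Part 1: Structural properties

**Lemma 1.** *Fix $\psi$ and a round $i$ with data $u<1$, $m$, op and threshold $t$.*

- *(a) Both $v$ and $?$ are fireable from the tuple with mass $u+\varepsilon$ of $v$ and $?$ elsewhere.*
- *(b) If $m<1$, both $a$ and $b$ are fireable from $g_i$. If the round has a gap, $?$ is fireable from every non-constant tuple over $\{a,b\}$.*
- *(c) If $m<1$ and the round is leaky, then $a$, $b$ and $?$ are all fireable from some $\mathit{bias}(\theta)$ with $\theta\ge1/2$.*
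- *(d) Suppose the round is not leaky and $?$ is fireable from a tuple without $?$. Then the round does not use min, $t\ge2/3$, and some value has mass greater than $t$. This value has a strict majority in every admissible multiset.*
- *(e) If $m<1$, then $a$, $b$ and $?$ are all fireable from some tuple over $\{a,b,?\}$.*
- *(f) Let $m=1$. Two values are fireable from some tuple iff $u<1/2$ and $u+t<1$. They are fireable from some tuple without $?$ iff $\max(u,t)<1/2$. The witness can be taken over $\{a,b,?\}$ in the first case and to be $\mathit{spread}$ in the second, and it also fires $?$.*

*Proof.* (a) Hear everything, or omit mass $\varepsilon$ of $v$.

(b) Hearing all of $g_i$ gives $a$. Omitting mass $\varepsilon$ of $a$'s gives $b$. With a gap, take a multi-valued multiset of mass in $(t,m]$, or the empty multiset if $m=0$.

(c) With a gap, use (b). Otherwise $m\le t<u$, and a multiset of $b$'s of mass $t+\varepsilon$ gives $?$.

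If the round uses min, take $\mathit{near}$. Then $a$ is fired by a min line and $b$ by omitting the $a$'s.

If it does not use min, then $t<2/3$, and we take $\theta=\max(1/2,t+\varepsilon)$. All the $a$'s together with equally many $b$'s have mass $2(1-\theta)>t$ and give $a$. Omitting mass $\varepsilon$ of $a$'s from the whole tuple gives $b$.

(d) There is no gap, so $?$ comes from a single-valued multiset of mass in $(t,u]$. The round is then not solo-safe. Not being leaky, it does not use min and has $t\ge2/3$. The other values have total mass less than $1/3$.

(e) Let $s_0$ be the infimum of the $s$ with $\mathrm{op}(s)=\mathrm{smor}$, or $1$ if there is none. In each case below, the rest of the tuple is $?$.

- If $s_0=m$, give $a$ and $b$ mass $m/2+\varepsilon$ each. Hearing everything gives $a$. Omitting mass $\varepsilon/2$ of $a$'s gives $b$. Omitting mass $\varepsilon$ of each value gives $?$.
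- If $s_0>m\ge u$, give $a$ mass $\varepsilon$ and $b$ mass $m+\varepsilon$. Hearing everything gives $a$, and omitting the $a$'s gives $b$. Omitting values of total mass $2\varepsilon$, keeping both values unless $m=0$, gives $?$.
- Otherwise $y=\min(u,s_0)>m$. Give $a$ mass $\varepsilon$ and $b$ mass $y+\varepsilon$. Omitting mass $2\varepsilon$ of $b$'s gives $a$. Omitting mass $\varepsilon$ of each value gives $?$. To get $b$, omit the $a$'s if $y=u$, and hear everything if $y<u$.

(f) Each of two fireable values has mass greater than $u$, and firing one requires omitting the other. Without $?$, each also has mass greater than $t$. Conversely, give $a$ and $b$ mass $u+\varepsilon$ each and fill up with $?$, or take $\mathit{spread}$, respectively. Hearing everything gives $?$. ∎

**Lemma 2.** *If a value has mass at least $\beta(\psi)$ in $f_0$, no other value is fireable in round 1. If $\mathrm{op}_1(1)=\mathrm{smor}$ and $1/2\le\theta<\beta(\psi)$, both $a$ and $b$ are fireable from $\mathit{bias}(\theta)$.*

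*Proof.* Put $\nu=\max(u_1,t_1(\psi))$ and $\mu=\max(m_1,t_1(\psi))$. The first claim is trivial if $\beta(\psi)=1$. Otherwise the other values have total mass at most $\min(\nu,\mu/2)$. This is too little to fire alone, and it is less than half of any multi-valued multiset that fires.

For the second claim, $b$ is obtained by omitting few $a$'s. If the round uses min, that operation gives $a$. Otherwise $1-\theta>\nu$ or $2(1-\theta)>\mu$. Hear all the $a$'s, respectively alone or with equally many $b$'s. ∎

In particular, once a value has mass at least $\beta$ in $\mathit{inp}$, no other value is ever fired again. We then call it *locked*.

**Lemma 3.** *Let $j\ge1$. Some $\psi$-phase has two different values in $f_j$ iff $\psi$ splits $j$. In that case there is an initial tuple from which all tuples over $\{a,b\}$ are reachable as $f_j$. If some round up to $j$ is leaky, so are all tuples over $\{a,b,?\}$. The initial tuple can be taken to be $g_1$, unless round 1 is leaky without a gap.*

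*Proof.* Suppose $f_j$ has two values. Then so do all earlier tuples, so there is no equalizer, and Lemma 1(f) gives the inequalities.

Suppose the first round $i$ with $m_i=1$ has $t_i(\psi)\ge1/2$. Then $f_{i-1}$ contains $?$. The first round producing $?$ also produces two values, so it is leaky by Lemma 1(d).

The converse is an induction on $j$. If $m_j=1$, use Lemma 1(f). Otherwise use (e) if an earlier round is leaky, (c) if round $j$ is the first leaky round, and (b) if there is none. When round 1 has a gap and $m_1<1$, part (b) shows that $g_1$ fires all three elements. ∎

**Lemma 4 (partial updates).** *Suppose $\bar\psi$ does not seal $\mathit{ir}$, and $v\in\{a,b\}$ is fireable from $f_0$. Then all tuples over $\{v,?\}$ are reachable as $f_{\mathit{ir}}$ in each of the following cases:*

- *(i) one of the rounds $2,\dots,\mathit{ir}$ is not solo-safe;*
- *(ii) there is no equalizer up to $\mathit{ir}$, and $?$ is fireable from $f_0$;*
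- *(iii) $\bar\psi$ is not plain, and both $a$ and $b$ are fireable from $f_0$.*

*Proof.* By Lemma 1(a), it suffices to fire $v$ and $?$ in a round $l$ such that none of $l,\dots,\mathit{ir}$ is an equalizer. For (ii), take $l=1$.

For (i), let $l$ be the last round up to $\mathit{ir}$ that is not solo-safe, and bring the constant tuple $v$ to it. An equalizer among $l,\dots,\mathit{ir}$ would seal $\mathit{ir}$.

For (iii), we may assume that (i) fails, so there is no equalizer up to $\mathit{ir}$. Let $l\ge2$ be the first round after round 1 with a gap. By Lemma 1(b) we can bring to it the tuple over $\{a,b\}$ in which $v$ has mass $1-\varepsilon$. This tuple fires $v$ and $?$. ∎

When Lemma 4 applies, we can *switch* one process to $v$ without any decision: update only this process, and let everybody omit its message in round $\mathit{ir}+1$.

**Lemma 5 (partial decisions).** *Suppose $\bar\psi$ does not seal $r$, and $f_{\mathit{ir}}$ fires a value $v$ and another element of $D\cup\{?\}$. Then the phase can be completed so that $f_r$ contains $v$ and another element.*

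*Proof.* If some round after $\mathit{ir}$ is an equalizer, then a round after the last equalizer is not solo-safe. Bring the constant tuple $v$ to this round, where it fires $v$ and $?$. So in any case, we can fire $v$ and some $z\ne v$ in a round from which on there are no equalizers.

This property passes to the next round $i$. If $z={?}$, use Lemma 1(a). If $z\in D$ and $m_i<1$, use Lemma 1(b). If $z\in D$ and $m_i=1$, give $z$ mass $\varepsilon$ and $v$ the rest; this tuple fires $v$ and $?$. ∎

**Proof of Theorem 1.** Every phase is a $\bar\psi$-phase, and every finite sequence of $\bar\psi$-phases extends to an execution. So only $\bar\psi$ matters.

*Sufficiency.* If $\bar\psi$ seals $r$, all processes decide together and on the same value. If it seals $\mathit{ir}$, a decision on $v$ implies that all inputs have become $v$.

In the third case, consider the first phase with a decision. By regularity and Lemma 3, any value $v$ fired in round $\mathit{ir}+1$ comes from a single-valued multiset. So $v$ has mass greater than $u'$ in $f_{\mathit{ir}}$, and also greater than $t'$ if $f_{\mathit{ir}}$ has no $?$. Whenever this mass exceeds $\lambda\ge\beta>1/2$, the value $v$ is unique and becomes locked.

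It remains to consider $\lambda>u'$ when $f_{\mathit{ir}}$ contains $?$. Then $\bar\psi$ is plain, so $?$ was produced in round 1, which is not leaky. By Lemma 1(d), some value had mass greater than $t_1\ge2/3\ge1-t_1/2=\beta$. It was locked before any decision.

*Necessity.* Suppose $\bar\psi$ seals neither $\mathit{ir}$ nor $r$. It suffices to find a first phase with two properties:

- $f_{\mathit{ir}}$ fires some value $v$ and another element;
- the new input fires some value $w\ne v$ in round 1.

Indeed, by Lemma 5 one process decides $v$, while another decides differently or not at all. In the latter case, the next phase makes it decide $w$.

If the algorithm is irregular, reach $f_{\mathit{ir}}=g_{\mathit{ir}+1}$ by Lemma 3. This tuple fires both $a$ and $b$ in round $\mathit{ir}+1$. It is also the new input, so it fires some value $w$ in round 1. Take $v$ to be the other value.

Now let the algorithm be regular with $\lambda<\beta$. A plain $\bar\psi$ has no equalizer up to $\mathit{ir}$, since it does not seal $\mathit{ir}$. Hence it splits $\mathit{ir}$, and $m'=1$. In the three cases below we take $v=b$ and $w=a$.

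- *Round 1 uses min.* Start from $\mathit{near}$, which fires both values. If $\bar\psi$ is plain, reach $f_{\mathit{ir}}=\mathit{near}$. Otherwise, use Lemma 4(iii) to update to $b$ a mass $u'+\varepsilon$ of the holders of $b$. In both cases $f_{\mathit{ir}}$ fires $b$ and $?$, and the input is still $\mathit{near}$.

- *Round 1 does not use min, and either it is leaky or $\bar\psi$ is not plain.* Here $\lambda=u'$. Start from $\mathit{spread}$ if $\bar\psi$ is not plain, and from the tuple of Lemma 1(c) otherwise. This is some $\mathit{bias}(\theta)$ firing both values, so $\theta<\beta$. By Lemma 4, update a mass $u'+\varepsilon$ of processes to $b$, choosing holders of $b$ first. Then $f_{\mathit{ir}}$ fires $b$ and $?$. The new mass of $b$ is $\max(\theta,u'+\varepsilon)<\beta$, so $a$ is fireable.

- *Round 1 neither uses min nor is leaky, and $\bar\psi$ is plain.* Reach $f_{\mathit{ir}}=\mathit{bias}(\max(\lambda,1/2)+\varepsilon)$. This tuple fires $b$ and $?$ in round $\mathit{ir}+1$, and it fires $a$ in round 1. ∎

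### Part 2: Termination

In Parts 2 and 3 the algorithm is regular. Say that $\psi$ *keeps* $f$ if some $\psi$-phase leads from $f$ to $f$ without a decision. This is the case whenever $f_{\mathit{ir}}$ can be made all $?$.

**Lemma 6.**

- *(a) Under a merger $\psi$, the tuple $f_{\mathit{ir}}$ is constant. It can be all $?$ iff $t_1(\psi)<u_1$ and some value has mass greater than $t_1(\psi)$ in $f_0$.*
- *(b) A predicate that is not a merger keeps every tuple over $\{a,b\}$ from which it can fire both values.*
- *(c) From a constant input, a decider makes everybody decide. From $\mathit{near}$ or a constant input, any other predicate has a phase without decisions that ends in $\mathit{near}$ or a constant input.*

*Proof.* (a) A merger seals $\mathit{ir}$. Its rounds $2,\dots,e$ are not preserving, and the following rounds up to $\mathit{ir}$ are solo-safe. So $?$ can originate only in round 1, from a single-valued multiset.

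(b) If one of the rounds $2,\dots,\mathit{ir}$ is not solo-safe, bring a constant tuple to it and fire $?$.

Otherwise consider the first round up to $\mathit{ir}$ that has a gap or is an equalizer. If it exists, it has a gap, because the predicate is not a merger. By Lemma 1(b) a non-constant tuple reaches it, and everybody can get $?$.

If there is no such round, the predicate splits $\mathit{ir}$. So does $\bar\psi$ by Lemma 3, and hence $m'=1$. Reach $f_{\mathit{ir}}=f_0$, and let everybody hear everything in the next round.

(c) The first claim is immediate. For the second, omit the $a$'s of $\mathit{near}$ in round 1, and fire $?$ everywhere in the first round that is not solo-safe. ∎

**T implies termination.** If $t_1(\psi^i)\ge u_1$, then in the phase $\psi^i$ the tuple $f_{\mathit{ir}}$ is constant and different from $?$. Everybody decides by the end of $\psi^j$.

Otherwise $\beta\le t_1(\psi^i)<u_1$, and so $i<j$. By Lemma 6(a), some value $v$ is locked after $\psi^i$. We have $t_1(\psi^j)\ge u_1>t_1(\psi^i)\ge m_1$, so round 1 of $\psi^j$ produces no $?$. Everybody gets $v$ and decides.

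**T′ implies termination in a trap.** Here $\beta=1-t_1/2$, and the inequality defining a trap reads $u'+1-t'\le t_1-\beta$. Suppose some process never decides.

Consider a phase that is a decider, or that starts with all masses at most $t_1$. Its first round produces no $?$. The later rounds are solo-safe, so two values must be fireable in round 1. Hence all masses are less than $\beta$ when the phase starts.

By Lemma 3, $f_{\mathit{ir}}$ contains at most one value, say with mass $\delta$. Some process gets $?$ in round $\mathit{ir}+1$, since otherwise all decide. So $\delta<u'+1-t'$, and the phase ends with all masses less than $t_1$.

By induction, all masses stay below $t_1$ from the first decider on. A later merger then makes $f_{\mathit{ir}}$ a constant value by Lemma 6(a), and everybody decides. If the unifier is not later than the decider, T holds.

**F implies termination when $\bar\psi$ seals $\mathit{ir}$.** Each phase either has $f_{\mathit{ir}}$ all $?$ or makes the input constant. Suppose some process never decides. Since a decider occurs, the initial tuple $f$ is not constant. Let $\theta$ be the maximum of $1/2$ and the largest mass in $f$.

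Every critical $\psi^i$ must be executed from $f$, with $f_{\mathit{ir}}$ all $?$. Otherwise, in this phase or an earlier one, $f_{\mathit{ir}}$ is a constant value. Then everybody decides, either in that phase or by the end of the decider $\psi^j$ with $j\ge i$.

We claim that $\psi^i$ tolerates $\theta$. If the first two clauses of Definition 6 fail, round 1 produces no $?$ and rounds $2,\dots,\mathit{ir}$ are solo-safe. So two values are fireable, and $\theta<\beta(\psi^i)$ by Lemma 2. Also, $\psi^i$ is not a merger by Lemma 6(a). The third clause therefore holds, which contradicts F.

### Part 3: Non-termination

Suppose the applicable condition fails. If there is no decider, a constant input gives non-termination by Lemma 6(c). So assume there is a decider.

**The case $\mathrm{op}_1(1)=\min$.** Here $\beta=1$ and $\bar\psi$ is not a trap. A unifier has a solo-safe first round and tolerates no $\theta$, so T implies F. Hence T fails.

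By Lemma 6(a,b), every predicate other than a unifier keeps $\mathit{near}$. Keep it until the first unifier, if there is one. From there on no predicate is a decider, and Lemma 6(c) applies.

From now on $\mathrm{op}_1(1)=\mathrm{smor}$. So $b$ is fireable from $\mathit{bias}(\theta)$ for all $\theta\ge1/2$.

**If $\bar\psi$ seals $\mathit{ir}$,** let $\theta$ be tolerated by all critical predicates. Each of them keeps $\mathit{bias}(\theta)$. For the first two clauses of Definition 6, everybody can get $?$ by round $\mathit{ir}$. For the third, use Lemmas 2 and 6(b).

If all sporadic predicates are critical, we are done. Otherwise there is a last decider, and some round after $\mathit{ir}$ is not solo-safe under $\bar\psi$. After the last decider, insert a $\bar\psi$-phase that sets all inputs to $b$ and fires $?$ in that round. Continue by Lemma 6(c).

**If $\bar\psi$ is a trap,** every merger is a unifier, because $t_1\ge2/3\ge\beta$. So there is no merger, and $\mathit{spread}$ is kept forever.

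**In the remaining case** we use two kinds of moves. Both consist of $\bar\psi$-phases without decisions.

*Move 1: from $\mathit{bias}(\theta)$ to $\mathit{bias}(\theta')$, for any $\theta,\theta'\in[1/2,\beta)$.* If $\bar\psi$ is plain, then $m'=1$. Reach $f_{\mathit{ir}}=\mathit{bias}(\theta')$ and let everybody hear everything. If $\bar\psi$ is not plain, switch processes one at a time by Lemma 4(iii).

*Move 2: from such a tuple to $\mathit{near}$ or a constant tuple, provided $\bar\psi$ is not a decider.* Three cases are easy:

- If a round after $\mathit{ir}$ is not solo-safe, set all inputs to $b$ as above.
- If $\bar\psi$ is plain, write $\mathit{near}$ as in Move 1.
- If one of the rounds $2,\dots,\mathit{ir}$ is not solo-safe, switch processes by Lemma 4(i).

Otherwise round 1 is the only round that is not solo-safe, and there is no equalizer up to $\mathit{ir}$. If round 1 has a gap or $t_1<\beta$, then Lemma 4(ii) or (iii) applies at every $\theta\in[1/2,1)$, and we switch processes.

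Suppose round 1 has no gap and $t_1\ge\beta$. Then $\beta=1-t_1/2$ and $t_1\ge2/3$, so round 1 is not leaky. If $\bar\psi$ splits $\mathit{ir}$, then $m'=1$. Move to $\mathit{spread}$ and write $\mathit{near}$ by Lemma 3.

If $\bar\psi$ does not split $\mathit{ir}$, then $t_1-\beta<u'+1-t'$, because it is not a trap. Move to $\mathit{bias}(\beta-\varepsilon)$. By Lemma 4(iii), update to $b$ a mass $t_1-\beta+2\varepsilon$ of the holders of $a$. Everybody can omit enough $b$'s in round $\mathit{ir}+1$ to get $?$. Now $b$ has mass greater than $t_1$, and switches by Lemma 4(ii) finish the move.

We can now build the execution. Every predicate $\psi$ that is not a unifier keeps $\mathit{bias}(\theta)$ for some $\theta\in[1/2,\beta)$. Take $\theta=1/2$ if $\psi$ is not a merger, and $\theta=\max(1/2,t_1(\psi)+\varepsilon)$ if it is. Move 1 connects these finitely many tuples.

If there is no unifier, this continues forever. Otherwise, since T fails, neither the first unifier nor any later predicate is a decider. In particular $\bar\psi$ is not a decider. Apply Move 2 just before this unifier, and continue by Lemma 6(c). This proves Theorem 2. ∎

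### Part 4: Irregular algorithms

**Proof of Theorem 3(1,2).** Take $r=3$ and $\mathit{ir}=1$. On every nonempty multiset, round 1 applies min and round 2 applies smor. Round 3 decides if it hears a single value. Put
$$\chi=(\varphi_{2/3},\varphi_{2/3},\varphi_=\wedge\varphi_0),\qquad \chi_0=(\varphi_{2/3},\varphi_0,\varphi_=\wedge\varphi_0).$$
Both predicates seal $r$, so agreement holds. Neither is a merger. The first two rounds never produce $?$.

In a phase without a decision, $f_2$ has two values, and hence so does the new input $f_1$. Under $\chi$, moreover, every value has mass less than $2/3$ in $f_1$, since otherwise $f_2$ would be constant. In the following phase, every admissible multiset in round 1 then contains a value smaller than the largest one. So the largest value disappears.

Conversely, the adversary can lose exactly one value per phase. Start with $K$ values, all but the largest having mass $\varepsilon$. All of them are fireable. In each phase, write a tuple in which the two largest fireable values have equal mass and the other fireable values have mass $\varepsilon$. This tuple fires two values in round 2, so the decision can be avoided. In the next phase it fires all its values except the largest.

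If all predicates are $\chi$, there are therefore at most $K-1$ phases without a decision, and this bound is attained. This proves (2).

For (1), take $\bar\psi=\chi_0$, $\ \psi^1=\dots=\psi^k=\chi$, and all later predicates $\chi_0$. Until a decision is made, each $\chi$-phase is followed by the loss of a value. So the algorithm terminates if $|D|\le k+1$.

With $k+2$ values, execute the $k$ phases consecutively as above. Three values remain, and two of them are fireable. Now write $\mathit{near}$ on these two values. Under $\chi_0$ this tuple fires both values in round 1 and in round 2, so it is kept forever. ∎

**Proof of Theorem 3(3).** By Theorems 1 and 2, we need only decide termination when $\bar\psi$ splits $\mathit{ir}$ and seals $r$. A non-terminating execution then contains no decision.

Identify an input with its mass of $b$'s. Write $x\,R_\psi\,y$ if, for some $n$, a $\psi$-phase leads from $x$ to $y$ without a decision. Put $R=R_{\bar\psi}$.

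Cloning processes turns a transition for $n$ into one for any multiple of $n$, and for each $n$ the system is finite. So termination fails iff some path of the form $R^*R_{\psi^1}\cdots R^*R_{\psi^k}R^*$ ends on an $R$-cycle.

Each $R_\psi$ is first-order definable in $(\mathbb Q,+,<)$: quantify over the masses in the intermediate tuples, and over one received multiset for each fired element. This theory is decidable [FR]. So it suffices to define $R^*$ effectively.

Cut $[0,1]$ into finitely many intervals on which the set of elements fireable in round 1 is constant. This set determines the reachable tuples $f_{\mathit{ir}}$. There are two kinds of intervals.

- If no reachable $f_{\mathit{ir}}$ contains $?$, all points of the interval have the same $R$-successors.
- Otherwise, looking at the first round that produces $?$, we see that one of the cases of Lemma 4 applies to each fireable value $v$. By switches we can increase the mass of $v$ arbitrarily within the interval. One large $n$ serves for the whole move, since fireability on $(0,1)$ is given by strict inequalities.

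Add these moves within intervals to $R$. This does not change $R^*$.

If only one value $v$ is fireable, this remains true when its mass grows. Indeed, a multiset firing the other value still fires it after replacing some, but not all, of its $v$'s by that value. So from such a point on, a path moves in one direction only.

It follows that a shortest path has at most two non-final points in each interval. Hence $R^*$ is a computably bounded power of a definable relation. ∎

## 8 Proofs for algorithms with timestamps

Timestamps are equal initially, and again after any phase that updates all processes. On such inputs round 1 behaves as min. The negative statement of Lemma 3 holds for arbitrary timestamps, because a first round that is not leaky produces no $?$.

**Agreement.** The sealed cases are as in Theorem 1. Suppose $\bar\psi$ does not split $\mathit{ir}$ and both inequalities hold. We use the usual Paxos invariant [L].

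Each phase writes at most one value. If $v$ is decided in phase $p$, then a mass greater than $u'$ of processes have timestamp at least $p$, and all such processes hold $v$. Every multiset that fires a value in round 1 has mass greater than $1-u'$, so it contains one of them and fires $v$. The invariant therefore persists.

Conversely, suppose $\bar\psi$ seals neither $\mathit{ir}$ nor $r$. We find a first phase as in the proof of Theorem 1. The irregular case is unchanged.

If $\bar\psi$ splits $\mathit{ir}$ and $m'=1$, write $\mathit{near}$. It fires $b$ and $?$ in round $\mathit{ir}+1$, and it fires $a$ in the next phase.

If $\bar\psi$ does not split $\mathit{ir}$, it is not plain. So Lemma 4(iii) applies to $\mathit{near}$ for both values.

- If $1-u'>\max(u_1,t_1)$, update a mass $u'+\varepsilon$ of processes to $a$, including all holders of $a$. The remaining processes fire $b$ in the next phase.
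- If $1-u'>\max(m_1,t_1)$, update a mass $u'+\varepsilon$ of the holders of $b$ to $b$. The remaining processes have equal timestamps and both values, so they fire $a$.

**Termination.** A unifier has a solo-safe first round, so it makes the input constant, and T is sufficient. For necessity, use the execution of Part 3 for $\mathrm{op}_1(1)=\min$. Each of its phases updates either all processes or none. This proves Theorem 4. ∎

## 9 Proofs for algorithms with coins

### Part 1: Structural properties

Suppose a round of the input chain is not solo-safe. From the constant input $a$, the adversary can make everybody toss without deciding. With positive probability all inputs become $b$. From there the execution can proceed like one started with all $b$'s. Any decision then violates validity in one of the two executions, so the algorithm does not solve consensus.

Assume from now on that all rounds of the input chain are solo-safe. Constant inputs then never change, which gives validity.

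Lemma 6(c) remains true, with the same proof. Hence a decider must occur in the sequence, and we may assume that all $u_i<1$. Lemmas 1, 3 and 5 do not use $m_1<1$. Lemmas 1 and 3 also apply to the input chain.

A *conflict for $v$* consists of a reachable tuple $f_{\mathit{ir}-1}$ and two admissible multisets $H,H'$. The multiset $H$ gives $x_{\mathit{ir}}=v$, while $H'$ sets $\mathit{inp}$ to the other value or causes a toss.

**Lemma 7.** *If A holds, there is no conflict. Otherwise there is a conflict for $b$.*

*Proof.* We follow the three cases of A.

*Case 1.* By Lemma 3, $f_{\mathit{ir}-1}$ has at most one value. Some earlier round has a gap, and the first such round can fire $b$ and $?$. So by Lemma 1(a), all tuples over $\{b,?\}$ are reachable.

If $H$ gives $x_{\mathit{ir}}=v$, then $v$ has mass greater than $u$. Its mass in any $H'$ is then greater than $d$. So there is no conflict if $d\ge\hat u$. If $d<\hat u$, give $b$ mass $u+\varepsilon$, and omit as many $b$'s as possible in $H'$. This causes a toss.

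*Case 2.* By Lemma 3, the reachable tuples are exactly those over $\{a,b\}$. Suppose A holds. If $x_{\mathit{ir}}=v$ is fireable, then $v$ has mass greater than $\max(u,t)\ge1-t/2$. So $v$ has a majority in every $H'$ and is adopted.

If A fails, one of the following gives a conflict for $b$:

- If $m_{\mathit{ir}}<1$, use Lemma 1(b).
- If $\widehat{\mathrm{op}}(s)\ne\mathrm{smor}$ for some $s>t$, use $\mathit{near}$ and a multi-valued $H'$ of mass $s$.
- If $\max(u,t)<1-t/2$, use $\mathit{bias}(\max(u,t,1/2)+\varepsilon)$. Let $H'$ consist of all the $a$'s and equally many $b$'s.

*Case 3.* By Lemma 3, all tuples over $\{a,b,?\}$ are reachable. Suppose A holds and $H$ gives $x_{\mathit{ir}}=v$. Then $v$ has mass greater than $u$. The other value is absent from $H$, so its mass is less than $\min(1-t,1-u)\le d$. In every $H'$ the value $v$ has mass greater than $d$, so it is adopted.

Suppose A fails. If $m_{\mathit{ir}}<1$ or $d<\hat u$, argue as above. Otherwise $d\ge0$, and there are two possibilities.

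- We have $\widehat{\mathrm{op}}(s)\ne\mathrm{smor}$ for some $s\in(d,1)$. Give $a$ mass $\varepsilon$ and $b$ mass $\max(s,u)+\varepsilon$. Let $H'$ omit $b$'s until its values have total mass $s$.
- We have $d<\min(1-t,1-u)$. Give $b$ mass $u+\varepsilon$ and $a$ mass $\min(1-t,1-u)-2\varepsilon$. Let $H'$ omit $b$'s until they are fewer than the $a$'s.

In both, the rest of the tuple is $?$, and $H$ omits the $a$'s. ∎

We will use the following consequence of Lemma 1(d).

$(*)$ *Suppose no round up to $\mathit{ir}$ is leaky, and $x_{\mathit{ir}}={?}$ is fireable from a reachable tuple. Then all admissible multisets from this tuple set $\mathit{inp}$ to the same value.*

Indeed, such a tuple contains no $?$. One value has a majority in every admissible multiset, the operation is smor, and $t\ge\max(\hat u,\hat m)$.

**A or M implies agreement.** Under A, a decision on $v$ implies that all inputs become $v$, by Lemma 7.

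Under M, consider the first phase with a decision. As in Theorem 1, a value $v$ fired in round $\mathit{ir}+1$ has mass greater than $u'$ in $f_{\mathit{ir}}$. Its mass is also greater than $t'$ if $f_{\mathit{ir}}$ has no $?$. If $\hat\lambda>u'$ and $f_{\mathit{ir}}$ contains $?$, then all inputs become $v$ by $(*)$.

In every case $v$ has mass greater than $1-t_1/2$ in the new input. So $v$ is unique, and in the next phase everybody adopts it.

**Agreement implies A or M.** Call a value $w$ *available* from an input if the first round of the input chain can fire $w$ or $?$. In that case, one phase leads with positive probability to the constant input $w$, with no decisions other than $w$. The following phase can make all undecided processes decide $w$.

Suppose A and M both fail. It suffices to find a first phase in which some process decides $v$, another does not decide $v$, and the other value is available afterwards.

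If $\mathit{ir}=r$, take a conflict for $b$. Give $H$ to one process and $H'$ to all the others. With positive probability all the others hold $a$, which is then available.

If $\mathit{ir}<r$ and the algorithm is irregular, write $g_{\mathit{ir}+1}$. Some value is available from it, and we apply Lemma 5 to the other value.

Otherwise take a conflict for a value $v$, and let $w$ be the other value. Give $H$ to a mass $y$ of processes and $H'$ to the rest. With positive probability the rest hold $w$. We choose $y$ as follows.

- If $H'$ gives $x_{\mathit{ir}}={?}$, take $y=u'+\varepsilon$.
- If $H'$ gives $x_{\mathit{ir}}=w$, then $\bar\psi$ splits $\mathit{ir}$, so $m'=1$. Take $y=\max(u',t')+\varepsilon$.

In both cases $f_{\mathit{ir}}$ fires $v$ and $?$, so Lemma 5 applies. It remains to choose the conflict so that $w$ is available.

Suppose the first operation of the input chain is not smor on all of $(t_1,1]$. Then $a$ is available from every non-constant input, and any conflict for $b$ will do.

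Otherwise $\hat\lambda<1-t_1/2$. If $y\le\hat\lambda+\varepsilon$, then $w$ has mass greater than $t_1/2$ and is available. The bound on $y$ can fail only if $H'$ gives $x_{\mathit{ir}}=w$ and some round up to $\mathit{ir}$ is leaky. In that case, by Lemma 3, some reachable tuple fires $a$, $b$ and $?$ in round $\mathit{ir}$. Take as $H'$ the multiset giving $?$. It is in conflict with at least one of the other two, and now $y=u'+\varepsilon$.

### Part 2: Termination

Under R1, everybody decides in the phase $\psi^i$. Under R2, the input is constant after $\psi^i$, and everybody decides by the end of $\psi^j$.

Consider R3. In a phase that does not split the input, all processes that do not toss adopt the same value, by Lemma 3. So whatever the history, the input becomes constant with probability at least $2^{-n}$. There are infinitely many such phases, so this happens almost surely. The next decider makes everybody decide.

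### Part 3: Non-termination

Assume that A or M holds. Let $g$ be the tuple $g_1$ of the input chain. All three claims below concern phases that start from $g$ and contain no decision.

*Claim 1. If $\psi$ splits the input, the adversary can return to $g$ with certainty.*

The first round of the input chain is solo-safe, so Lemma 3 applies with the initial tuple $g$. We reach a tuple $f_{\mathit{ir}-1}$ with multisets $H_a,H_b$ that set $\mathit{inp}$ to $a$ and $b$. Distribute them so that the new input is $g$. If both give $x_{\mathit{ir}}={?}$, nobody decides.

Otherwise there is a conflict, so M holds and $g=\mathit{spread}$. If neither multiset gives $?$, then $m'=1$ by regularity. If exactly one gives $?$, then by $(*)$ some round up to $\mathit{ir}$ is leaky, so $u'=\hat\lambda>1/2$. In both cases, hearing everything in round $\mathit{ir}+1$ gives $?$.

*Claim 2. If $\psi$ is not an input merger, the adversary can return to $g$ with positive probability.*

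By Claim 1 we may assume that $\psi$ does not split the input. Then some round of the input chain has a gap or is an equalizer. The first such round has a gap, since $\psi$ is not an input merger. A non-constant tuple reaches it, so everybody can be made to toss.

*Claim 3. If $\psi$ is a decider but not a merger, the adversary can reach $\mathit{near}$ or a constant input with positive probability.*

Suppose some round up to $\mathit{ir}$ has a gap or is an equalizer. The first such round has a gap. Bring a non-constant tuple to it, and give everybody the same multiset producing $?$. Then all processes adopt the same value, or all toss.

If there is no such round, $\psi$ splits $\mathit{ir}$. So there is a conflict, M holds, and $m'=1$. Write $\mathit{near}$ and let everybody hear everything in round $\mathit{ir}+1$.

Now suppose that R1, R2 and R3 all fail. Start from $g$ and insert no extra phases.

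If there are infinitely many deciders, then there is no input merger, and all but finitely many predicates split the input. Use Claim 2 finitely often, and Claim 1 from then on.

Otherwise let $\psi^j$ be the last decider. It is not a merger, and no earlier predicate is an input merger. Use Claim 2 before it, Claim 3 for it, and Lemma 6(c) after it.

In both cases, with positive probability nobody ever decides. This proves Theorem 5. ∎

## 10 Conclusions

Agreement in the core language can be read off the text of any proper algorithm. The same holds for termination of regular algorithms, also with timestamps and coordinators, and for consensus with coins.

Irregular algorithms behave differently: their correctness can depend on the number of values. We have shown that binary consensus is decidable for them, but we have no closed formula, and decidability for larger domains is open. Other natural questions are to allow coins together with global equalizers or larger domains, and to allow messages carrying several variables.
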